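\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Homeo}{\operatorname{Homeo}^+}
\newcommand{\PL}{\operatorname{PL}^+}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Rigidity and non-embeddability for coherent actions]
{A short proof of rigidity and non-embeddability for coherent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lodha proved that coherent actions on the real line are rigid, and found three
obstructions that prevent a group with such an action from embedding in
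Thompson's group $F$. We deduce all of these results from one statement, whose
proof is elementary and takes less than a page. It uses neither Rubin's theorem
nor any form of local transitivity. It also shows that solvability of the germs
and finite generation can be dropped from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Call a homeomorphism $f\in\Homeo(\R)$ a \emph{tail element} if it is the
identity near $-\infty$ and has no fixed points near $+\infty$. We say that an
action $G<\Homeo(\R)$ is \emph{semicoherent} if:
\begin{enumerate}
\item It is minimal, that is, every orbit is dense.
\item $G$ contains a tail element.
\item $G$ contains a nontrivial element of compact support.
\end{enumerate}
These are the hypotheses of \cite[Theorem 1.3]{Lodha}. The \emph{coherent}
actions of that paper are those which satisfy (1) and (2), contain the mirror
image of a tail element, and have solvable groups of germs at $\pm\infty$.
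Every coherent action is semicoherent (Lemma \ref{coherent}).

Our purpose is to give a simple proof of the main theorems of \cite{Lodha},
which we state together in contrapositive form.

\begin{thm}\label{main}
Let $G<\Homeo(\R)$ be semicoherent, and suppose that $G$ is isomorphic to a
subgroup of Thompson's group $F$. Then:
\begin{enumerate}
\item Every one-sided group of germs of $G$, at every point of
$\R\cup\{\pm\infty\}$, is cyclic.
\item Every element of $G$ has finitely many components of support.
\item The orbit equivalence relation of $G$ is hyperfinite. In particular it is
$\mu$-amenable, where $\mu$ is the Lebesgue measure.
\end{enumerate}
\end{thm}

Part (1) contains Theorem 1.6 and Corollary 1.10 of \cite{Lodha}, and parts (2)
and (3) contain Theorems 1.9 and 1.5 there. Part (1) yields Lodha's answer to a
question of Bleak, Brin and Moore, which is included in the following statement
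(see \cite[Corollaries 1.7 and 1.8]{Lodha}).

\begin{cor}\label{stein}
If the Bieri--Strebel group $G(I_1;A_1,P_1)$ embeds in $G(I_2;A_2,P_2)$, then
the rank of $P_1$ is at most that of $P_2$. In particular, the
Brown--Stein--Thompson group $F(q_1,\dots,q_m)$ does not embed in
$F(p_1,\dots,p_n)$ when $m>n$, and does not embed in $F$ when $m\geq 2$.
\end{cor}

The same argument proves rigidity \cite[Theorems 1.2 and 1.3]{Lodha}.

\begin{thm}\label{rigidity}
Let $G<\Homeo(\R)$ be semicoherent, and let $H<\Homeo(\R)$ be minimal and
contain a nontrivial element of compact support. Then every isomorphism
$G\to H$ is conjugation by a homeomorphism of $\R$.
\end{thm}

All of the above will be derived from the next result.

\begin{thm}\label{key}
Let $G<\Homeo(\R)$ be semicoherent. Let $\rho\colon G\to\Homeo(J)$ be a faithful
action on an open interval $J$, with no global fixed point, in which some
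nontrivial element has compact support. Then there is a strictly monotone map
$\psi\colon\R\to J$ such that
\[
\psi(x\cdot g)=\psi(x)\cdot\rho(g)\qquad\text{for all }x\in\R,\ g\in G.
\]
\end{thm}

In \cite{Lodha}, rigidity is obtained by showing that coherent actions are
locally minimal and then invoking Rubin's theorem \cite{Rubin}. The passage to
$F$ also requires copies of $F$ inside $G$, the simplicity of a derived subgroup,
exceptional minimal sets, and a comparison of the ranks of germ groups. Hyde and
Moore \cite{HM} treated the Brown--Stein--Thompson groups in another way, using
rotation numbers and a dichotomy for subgroups of $\PL([0,1])$. Hyde, Skipper and
Zaremsky \cite{HSZ} have since shown that $F(2,3)$ does not even embed in
Thompson's group $V$; we do not recover this.

The closest work to ours is that of Brum, Matte Bon, Rivas and Triestino
\cite{BMRT} on \emph{locally moving} groups, in which the elements supported in
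any given open interval have no common fixed point in that interval. Their
Corollary 4.1.2 (see also \cite[Section 6]{Golan}) concerns faithful actions of
such a group without global fixed points. It says that if some nontrivial element
has support bounded away from one end, then the action is semiconjugate to the
defining one. Coherent actions are locally moving by
\cite[Proposition 4.1]{Lodha}, so for them Theorem \ref{key} follows from these
two results. This is the shortest earlier route that we know, and we claim
novelty for our proof only.

The new ingredient is Step 1 in the proof of Theorem \ref{key}: the fixed points
of a tail element cannot approach both ends of $J$. This takes a few lines, and
once it is known there is no need to prove that $G$ is locally moving or to
determine its normal subgroups. The other ideas are borrowed. Building a monotone
map from the fixed points of subgroups supported on half-lines comes from
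\cite{BMRT}. Displacing a support in the second action to force a commutation
appears in \cite[Lemma 5.8]{Lodha}. The restriction to a faithful orbital, and
the transport of germs and hyperfiniteness along a monotone map, also follow
\cite{Lodha}. That commutators of piecewise linear maps have small support goes
back to Brin and Squier \cite{BS}.

No result of these papers is used below. The only outside input is
Theorem \ref{hyperfinite}, which is needed for Theorem \ref{main}(3) alone. The
structure theorem \cite[Theorem 1.1]{Lodha} is bypassed, and we do not reprove it.

\section{Preliminaries}

Groups act on the right, and we identify any open interval with $\R$ when
convenient. For a homeomorphism $g$ of an open interval $J$, we write $\Fix(g)$
for its set of fixed points and $\supp(g)$ for the complement. We say that $g$
has \emph{compact support} if $\supp(g)$ lies in a compact subinterval of $J$.
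For $G<\Homeo(\R)$, the elements of compact support form a normal subgroup $G_c$.
An \emph{orbital} of $G$ is a component of $\bigcup_{g\in G}\supp(g)$. It is an
invariant open interval containing no global fixed point.

For $x\in\R\cup\{\pm\infty\}$ let $G_x$ be the stabilizer of $x$, so that
$G_{\pm\infty}=G$. If $x\neq+\infty$, the \emph{group of right germs} at $x$ is
the quotient of $G_x$ by the elements that are the identity on some interval
$(x,y)$. Left germs are defined symmetrically.

We use three familiar observations about orientation preserving homeomorphisms of
an open interval $J$.
\begin{enumerate}
\item[(A)] If a group has no global fixed point, then each orbit approaches both
ends of $J$, since a supremum or infimum of an orbit lying in $J$ would be fixed.
In particular, every compact subinterval is moved off itself by some element.
\item[(B)] If $g$ commutes with $h$, then $g$ preserves $\supp(h)$ and $\Fix(h)$.
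So $g$ fixes the supremum of either set, whenever that supremum is a point
of $J$.
\item[(C)] A nontrivial normal subgroup of a minimal group has no global fixed
point, since its fixed set is closed, invariant and not all of $J$.
\end{enumerate}

\begin{lem}\label{normal}
Let $G<\Homeo(\R)$ be minimal, and let $M,K$ be nontrivial normal subgroups of
$G$ with $M\leq G_c$. Then $[M,K]\neq 1$, and hence $M\cap K\neq1$.
\end{lem}

\begin{proof}
Take $1\neq c\in M$. By (C) some $k\in K$ moves $\sup\supp(c)$, and by (B) it
does not commute with $c$.
\end{proof}

A Borel equivalence relation is \emph{hyperfinite} if it is an increasing union
of a sequence of Borel equivalence relations with finite classes. We quote the
following from \cite[Section 8]{DJK} and \cite[Section 9]{KM} respectively.

\begin{thm}\label{hyperfinite}
\begin{enumerate}
\item If $T$ is a countable-to-one Borel map from a standard Borel space to
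itself, then the relation ``$T^m(t)=T^n(t')$ for some $m,n\geq0$'' is
hyperfinite.
\item A hyperfinite equivalence relation on $\R$ is $\mu$-amenable.
\end{enumerate}
\end{thm}

\subsection{Examples of semicoherent actions}

\begin{lem}\label{coherent}
Every coherent action is semicoherent.
\end{lem}

\begin{proof}
We must find a nontrivial element of $G_c$. Let $f$ be a tail element, and let
$k\neq 1$ be the identity near $+\infty$. By minimality we may conjugate $k$ so
that it moves $\max\Fix(f)$. Then $[f,k]\neq1$ by (B). At each end of $\R$ one of
$f,k$ has trivial germ, so $[f,k]\in G_c$.
\end{proof}

Let $\PL(\R)$ be the group of piecewise linear elements of $\Homeo(\R)$ with
finitely many breakpoints. Each of its elements has finitely many components of
support.

\begin{example}\label{bieri}
Let $I$ be a nondegenerate interval, $P$ a nontrivial subgroup of $\R_{>0}$, and
$A$ a nonzero $\Z[P]$-submodule of $\R$. Note that $A$ is dense. The
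Bieri--Strebel group $G(I;A,P)$ of \cite{BSt} consists of the elements of
$\PL(\R)$ that preserve $A$ and have support in $I$, slopes in $P$ and
breakpoints in $A$. For distinct primes $p_1,\dots,p_n$ one sets
\[
F(p_1,\dots,p_n)=G\big([0,1];\Z[\tfrac{1}{p_1\cdots p_n}],
\langle p_1,\dots,p_n\rangle\big),\qquad F=F(2).
\]

Choose $a<b$ in $A\cap I$, and let $G$ be the subgroup of $G(I;A,P)$ supported in
$(a,b)$. We check that its action on $(a,b)$ is semicoherent. Given
$1\neq p\in P$ and $\alpha,\delta\in A$ with $\delta>0$, there is a \emph{bump}
with support $(\alpha,\alpha+\delta+p\delta)$, which has slope $p$ on
$[\alpha,\alpha+\delta]$ and slope $1/p$ on the rest of its support. The bumps in
$G$ include tail elements and elements of compact support, and their supports
form a basis for the topology of $(a,b)$. A nonempty proper closed invariant
subset would have a gap with an endpoint in $(a,b)$. A small bump or its inverse
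would move that endpoint into the gap, so the action is minimal.

The bumps also show that taking slopes identifies the group of right germs of $G$
at any $\alpha\in A\cap(a,b)$ with $P$.
\end{example}

\section{Rigidity of semicoherent actions}

In this section we prove Theorem \ref{key} and deduce Theorem \ref{rigidity}.

\begin{proof}[Proof of Theorem \ref{key}]
Let $M$ be the normal subgroup of elements that have compact support in both
actions. It is nontrivial by Lemma \ref{normal}. Let $f\in G$ be a tail element
and put $s=\max\Fix(f)$. After inverting $f$ if necessary, it moves every point
of $(s,\infty)$ to the right.

Fix $z>s$. By (C) and (A) there is $u\in M$ with $z\cdot u>z\cdot f$. Then $u$
moves every point of $[z,z\cdot f]$, and the translates of this interval by the
powers of $f$ cover $(s,\infty)$. Therefore
\begin{equation}\label{cover}
\text{the elements }u_n=f^{-n}uf^n,\ n\in\Z,\text{ have no common fixed point in }
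(s,\infty).
\end{equation}
Put $b=\sup\supp(u)$, and note that $b>s$.

\medskip
\noindent\textbf{Step 1:} \emph{The set $\Fix(\rho(f))$ does not approach both
ends of $J$.}

Suppose that it does. Then $\supp(\rho(u))$ lies in a compact interval
$K\subset J$ whose endpoints are fixed by $\rho(f)$, and so every $\rho(u_n)$ is
supported in $K$. By (A) there is $g\in G$ with $K\cdot\rho(g)\cap K=\varnothing$.
The same holds for $g^{-1}$, so we may assume that $b\cdot g\geq b$.

Now $\rho(g^{-1}ug)$ and $\rho(u_n)$ have disjoint supports. As $\rho$ is
faithful, $g^{-1}ug$ commutes with every $u_n$. By (B), every $u_n$ fixes the
point $\sup\supp(g^{-1}ug)=b\cdot g>s$. This contradicts \eqref{cover}.

Reversing the orientation of $J$ if necessary, we assume from now on that
$\Fix(\rho(f))$ is bounded above in $J$.

\medskip
\noindent\textbf{Step 2:} \emph{The definition of $\psi$.}

For $x\in\R$, let $R_x$ be the subgroup of elements of $G$ supported in
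$(x,\infty)$, and let $\Phi(x)\subset J$ be the closed set of points fixed by all
of $\rho(R_x)$. Directly from the definition,
\begin{equation}\label{phi}
\Phi(x)\subset\Phi(y)\ \text{ if }x\leq y,\qquad\qquad
\Phi(x\cdot g)=\Phi(x)\cdot\rho(g).
\end{equation}
Since $R_b$ commutes with $u$, the set $\Phi(b)$ contains $\sup\supp(\rho(u))$ by
(B). Choose $a$ with $f\in R_a$. Then $\Phi(a)\subset\Fix(\rho(f))$ is bounded
above in $J$.

By (A), any $x\in\R$ satisfies $b\cdot g\leq x\leq a\cdot h$ for some $g,h\in G$,
and then
\[
\Phi(b)\cdot\rho(g)\subset\Phi(x)\subset\Phi(a)\cdot\rho(h).
\]
So $\Phi(x)$ is nonempty and bounded above in $J$, and we may set
$\psi(x)=\max\Phi(x)$. By \eqref{phi}, $\psi$ is nondecreasing and equivariant.

\medskip
\noindent\textbf{Step 3:} \emph{The map $\psi$ is strictly increasing.}

The set of points near which $\psi$ is constant is open and $G$-invariant, so by
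minimality it is either empty or $\R$. In the second case $\psi$ is constant and
its value is a global fixed point of $\rho$, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Apply Theorem \ref{key} to the given isomorphism $\rho\colon G\to H$. The image
of $\psi$ is $H$-invariant, hence dense. A strictly monotone map $\R\to\R$ with
dense image is a homeomorphism, and equivariance says that $\psi$ conjugates each
$g$ to $\rho(g)$.
\end{proof}

\section{Piecewise linear actions}

Here we show that Theorem \ref{key} applies to every piecewise linear embedding.
Throughout the section, $G<\Homeo(\R)$ is semicoherent and
$\varphi\colon G\to\PL(\R)$ is an injective homomorphism.

\begin{prop}\label{pl}
There is an orbital $J$ of $\varphi(G)$ and a strictly monotone map
$\psi\colon\R\to J$ with $\psi(x\cdot g)=\psi(x)\cdot\varphi(g)$ for all $x\in\R$
and $g\in G$.
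\end{prop}

\begin{proof}
Let $M$ be the normal closure of some $1\neq c\in G_c$. The support of
$\varphi(c)$ lies in finitely many orbitals $J_1,\dots,J_n$ of $\varphi(G)$, so
all of $\varphi(M)$ is supported in their union. Let $K_i$ be the kernel of the
action of $G$ on $J_i$. Then $M\cap K_1\cap\dots\cap K_n=1$, so by repeated use
of Lemma \ref{normal} some $K_i$ is trivial. Thus $G$ acts faithfully on $J=J_i$.

Near each end of $J$ every element of $\varphi(G)$ is affine, and the affine group
is metabelian. Hence the elements of $\varphi(G'')$ have compact support in $J$.
Two applications of Lemma \ref{normal} give $G_c'\neq1$ and then $G_c''\neq 1$,
so $G''\neq1$. Now apply Theorem \ref{key}.
\end{proof}

\begin{lem}\label{germs}
Suppose that all slopes of elements of $\varphi(G)$ lie in a subgroup $P$ of
$\R_{>0}$. Then each one-sided group of germs of $G$ at a point $x\in\R$ is a
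quotient of a subgroup of $P$. If $\varphi(G)$ is supported in a bounded
interval, this also holds for $x=\pm\infty$.
\end{lem}

\begin{proof}
We treat right germs; left germs are handled in the same way. Let $\psi$ be as in
Proposition \ref{pl}. As $y$ decreases to $x$, the points $\psi(y)$ converge from
one side to a point $q\in\R$. By equivariance $\varphi(G_x)$ fixes $q$, so the
slope at $q$ on that side defines a homomorphism $\sigma\colon G_x\to P$.

If $\sigma(g)=1$, then $\varphi(g)$ fixes $\psi(y)$ for all $y>x$ close to $x$.
Since $\psi$ is injective, $g$ fixes all such $y$. So the group of right germs is
a quotient of $G_x/\ker\sigma\cong\sigma(G_x)$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\colon G\to F$ be an embedding, and let $\psi\colon\R\to(0,1)$ be the
map given by Proposition \ref{pl}.

(1) This is Lemma \ref{germs} with $P=\langle2\rangle$.

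(2) Suppose that $\supp(g)$ has at least $n$ components. Choose points
$y_1<z_1<y_2<\dots<z_{n-1}<y_n$ such that $g$ moves each $y_i$ and fixes each
$z_i$. Their images under $\psi$ alternate in the same way, and $\varphi(g)$ moves
each $\psi(y_i)$ and fixes each $\psi(z_i)$. So $n$ is at most the number of
components of $\supp(\varphi(g))$, which is finite.

(3) Let $T(t)=2t\bmod 1$ on $[0,1)$. If $t,t'\in(0,1)$ lie in one $F$-orbit, then
$t'=2^kt+d$ with $k\in\Z$ and $d\in\Z[\frac12]$, so $T^m(t')=T^{m+k}(t)$ for
large $m$. By Theorem \ref{hyperfinite}(1), the orbit relation of $F$ on $(0,1)$
is therefore contained in an increasing union of Borel equivalence relations
$E_n$ with finite classes.

The orbit relation $E$ of $G$ is Borel, because $G$ is countable. Set
\[
E_n'=\{(x,y)\in E\mid(\psi(x),\psi(y))\in E_n\}.
\]
These equivalence relations are Borel since $\psi$ is monotone, have finite
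classes since $\psi$ is injective, and increase to $E$ since $\psi$ is
equivariant. So $E$ is hyperfinite, and it is $\mu$-amenable by Theorem
\ref{hyperfinite}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{stein}]
By Example \ref{bieri}, $G(I_1;A_1,P_1)$ has a semicoherent subgroup whose group
of right germs at some interior point is $P_1$. Restrict the embedding to this
subgroup. By Lemma \ref{germs}, $P_1$ is a quotient of a subgroup of $P_2$, so its
rank is at most that of $P_2$. The last assertions follow because $m$ distinct
primes generate a multiplicative group of rank $m$.
\end{proof}

\end{document}
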